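\documentclass{jfm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{bm}

\title[Instability of ordered undulations near onset]{Instability of ordered undulations near their onset in inclined layer convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The stability region of ordered undulations in an inclined fluid layer is studied analytically, using the untruncated Oberbeck-Boussinesq equations with rigid plates. Galerkin calculations have suggested that this region extends down to the threshold at which longitudinal rolls begin to undulate. The opposite is proved for any non-degenerate threshold. Every steady undulation close to the threshold rolls, however long its wavelength, has growing subharmonic modes. An ordered undulation has two growing modes for every nonzero streamwise Floquet number, and at least $2N-2$ in a domain of $N$ wavelengths. For a forward bifurcation this covers the entire bifurcating family, whose stability island is therefore empty near threshold. The hypotheses are verified near the onset of convection for small inclinations and every Prandtl number. At the experimental inclination they are assumptions consistent with published computations. Two further results apply at finite amplitude. Stationary neutral modes of every streamwise Floquet number separate an island from the rolls, and an island boundary set by the amplitude instability generically carries propagating waves.
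\end{abstract}

\section{Introduction}

Stripe patterns in extended nonequilibrium systems often begin to undulate as the driving is increased \citep{Cross-1993,Bodenschatz-2000}. Whether the undulations survive is a separate question, because a large system admits perturbations that do not fit into a single wavelength. Inclined layer convection (ILC) is a well-documented example. \citet{Daniels-2008} observed a competition between {\em ordered undulations} (OU) and defect-laden {\em undulation chaos} (UC), and computed the islands of wavenumbers in which OU are stable solutions of the Oberbeck-Boussinesq equations (OBE). They concluded that stable OU exist at every driving above the secondary instability, with the islands contracting to a point at threshold. Later work has mapped the secondary instabilities in detail \citep{Subramanian-2016} and followed the undulated states numerically in domains of one wavelength \citep{Reetz-2020a,Reetz-2020b}.

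Model equations suggest a different picture. Near a zigzag threshold the roll tilt formally obeys a Cahn-Hilliard equation, whose periodic states are unstable \citep{Langer-1971,Carr-1984,Laugesen-2000,Howard-2009}. \citet{Lin-2026} proved a similar result for a wavenumber equation associated with the real Ginzburg-Landau equation. \citet{Raitt-1994} argued from the phase equation, and from simulations of a model due to \citet{Pesch-1986}, that zigzags persist only at a finite distance from threshold. All of these equations are variational. The OBE are not, and non-variational terms can arrest coarsening \citep{Frohoff-2021}.

Here we prove the instability for the full OBE, uniformly in the undulation wavelength. Inversion symmetry takes the place of a free energy. We show that four numbers determine each slowly varying perturbation, so that the stability problem reduces exactly to a determinant. The two translation modes then fix the sign of this determinant at zero growth rate. We also derive constraints on the two edges of the islands that do exist at larger driving.

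\section{Inclined Layer Convection}

A fluid layer of Prandtl number $P$, heated from below and tilted by an angle $\gamma$, carries a shear flow along the incline. For $P\approx1$ and moderate $\gamma$, convection starts as longitudinal rolls (LR) at the Rayleigh number $R_c$ and wavenumber $q_c$ of the horizontal layer \citep{Clever-1973}. We write $\epsilon=R/R_c-1$. The LR lose stability to a stationary, long-wavelength bending mode \citep{Clever-1977}. For $P=1.07$ this is their first instability between $\gamma\approx21^\circ$ and $78^\circ$ \citep{Subramanian-2016}.

At $\gamma=30^\circ$, \citet{Daniels-2008} found the threshold $\epsilon_u=0.016$. Above it the mid-plane temperature of OU is approximately
\begin{equation}
\Re\left[e^{iqx}\left(A+Be^{ipy}-Ce^{-ipy}\right)\right],\qquad B=C,
\label{e_tetrad}
\end{equation}
where $y$ points uphill. The equality $B=C$ expresses a glide symmetry, namely a reflection in $x$ combined with a shift by $\pi/p$ in $y$. The computed islands in the $(q,p)$ plane are bounded by a modulational instability at high $p$ and by an amplitude instability towards $B\ne C$ at low $p$. They were reported to approach $(q_c,0)$ as $\epsilon\to\epsilon_u$, with the pattern becoming a weak phase modulation of the LR.

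For such a modulation $\phi(y,t)$ the formal leading-order equation is
\begin{equation}
\partial_t\phi=\left[D+bK(\partial_y\phi)^2\right]\partial_y^2\phi-K\partial_y^4\phi ,
\label{e_phase}
\end{equation}
where $D$ changes sign at threshold. Equation~\ref{e_phase} alone cannot settle the question. As $p\to0$ at fixed $D$, its growth rates become exponentially small in $1/p$, while the neglected terms do not. This is the corner in which the islands were located. None of our arguments uses Eq.~\ref{e_phase}.

\section{Theoretical description}

We first write the OBE in a form that is regular at long wavelengths, and then separate the roll phase by an exact change of variables. Next we state the hypotheses on the threshold, all of which concern straight rolls. Finally we verify them for small inclinations.

\subsection{Basic equations}
\label{sec:basic}

In the units of \citet{Daniels-2008}, where $R$ contains a factor $\cos\gamma$, the OBE read
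\begin{subequations}\label{e_obe}
\begin{align}
P^{-1}(\partial_t+{\bf u}\cdot\nabla){\bf u}&=\nabla^2{\bf u}+\theta\,\hat{\bf z}+(\theta-Rz)\tan\gamma\,\hat{\bf y}-\nabla\Pi-G\,\hat{\bf y},\\
(\partial_t+{\bf u}\cdot\nabla)\theta&=\nabla^2\theta+Ru_z,\\
0&=\nabla\cdot{\bf u},
\end{align}
\end{subequations}
with ${\bf u}=0$ and $\theta=0$ at $z=\pm1/2$. All fields, including perturbations, are $2\pi$-periodic in $\xi=qx$. The parameters are collected in $\mu=(R,\gamma,P,q)$, and $\langle\cdot\rangle$ is the average over $\xi$ and $z$.

We have split off the mean pressure gradient $G(y,t)$, so that $\langle\Pi\rangle=0$, and we impose zero net flux, $\langle u_y\rangle=0$. For a perturbation with nonzero Floquet number in $y$, zero flux follows from incompressibility and $G$ integrates to a pressure of Floquet form. The stability problem is therefore the usual one. With ${\bf V}=({\bf u},\theta,\Pi,G)$, Eqs.~\ref{e_obe} become
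\begin{equation}
{\cal C}\,\partial_t{\bf V}={\cal F}({\bf V};\mu),\qquad {\cal C}{\bf V}=(P^{-1}{\bf u},\theta,0).
\label{e_symbol}
\end{equation}

Besides translations, Eq.~\ref{e_symbol} has two commuting symmetries. The inversion ${\cal I}$ reverses $(\xi,y,z)$ and the signs of ${\bf u}$, $\theta$ and $G$. The mirror ${\cal M}$ maps $\xi$ to $\pi-\xi$ and reverses $u_x$. The inversion centred at $y=l$ is denoted by ${\cal I}_l$.

For an interval $J$ of $y$-values, let $X(J)$ be the Sobolev space $H^5\times H^5\times H^4\times H^3$ of fields ${\bf V}$ over $J$ that obey the boundary conditions and $\langle\Pi\rangle=\langle u_y\rangle=0$. The right-hand sides lie in the space $Y(J)$ of triples in $H^3\times H^3\times H^4$ whose last entry has zero average at each $y$.

The Stokes and Laplace terms of ${\cal F}$ form an isomorphism from $X(\mathbb R)$ to $Y(\mathbb R)$, by standard Stokes theory \citep[chapters III, IV and VI]{Galdi-2011}. A prescribed divergence is removed interval by interval, which is possible because its average vanishes. The Lax-Milgram theorem solves the remaining zero-flux problem, and local regularity estimates supply the higher derivatives. The same local estimates show that the steady solutions considered below are smooth, with bounded derivatives.

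\subsection{Modulated roll solutions}

Let ${\bf V}_*$ be an LR solution at $\mu_*$, invariant under ${\cal I}$ and ${\cal M}$, with temperature $\theta_*$ depending on $\xi$. Let ${\cal L}$ be the linearization of ${\cal F}$ about it. The translation mode ${\bf e}=\partial_\xi{\bf V}_*$ is odd under both symmetries. Any field ${\bf Z}$, with temperature component $\theta$, can be decomposed as
\begin{equation}
{\bf Z}=\Phi(y)\,{\bf e}+{\bf w},\qquad
\Phi=\ell({\bf Z})\equiv\frac{\langle\theta\,\partial_\xi\theta_*\rangle}{\langle(\partial_\xi\theta_*)^2\rangle},\qquad \ell({\bf w})=0 .
\label{e_split}
\end{equation}
Under ${\cal I}$ the function $\Phi(y)$ becomes $-\Phi(-y)$, and under ${\cal M}$ it becomes $-\Phi(y)$.

Modulated rolls are represented by
\begin{equation}
{\bf V}=({\bf V}_*+{\bf W})(\xi+\phi(y),y,z),\qquad \ell({\bf W})=0 .
\label{e_ansatz}
\end{equation}
We call $k=\phi'$ the tilt and write $U=(k,{\bf W})$. In the shifted coordinate, $\partial_y$ is replaced by $\partial_y+k\partial_\xi$. The steady OBE then take the form $F(U;\mu)=0$, where $F$ is a bounded polynomial map from $H^4(J)\times X(J)$ to $Y(J)$. The phase $\phi$ itself does not appear.

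A steady solution is called {\em $\delta$-close} if
\begin{equation}
|\mu-\mu_*|+\sup_{|J|=2}\left(\|k\|_{H^4(J)}+\|{\bf W}\|_{X(J)}\right)\le\delta .
\label{e_close}
\end{equation}
Neither the displacement $\phi$ nor the wavelength is restricted. Any steady solution that is sufficiently near some translate of ${\bf V}_*$ on each $J$ can be put in this form, because the implicit function theorem determines $\phi(y)$ from $\ell({\bf W})=0$.

Perturbing $\phi$ by $e^{\lambda t}\Phi$ and ${\bf W}$ by $e^{\lambda t}{\bf w}$ gives the exact stability problem
\begin{equation}
{\cal A}_\lambda{\bf Z}\equiv F_U(U;\mu)(\Phi',{\bf w})-\lambda\,{\cal C}\left[\Phi\,\partial_\xi({\bf V}_*+{\bf W})+{\bf w}\right]=0 ,
\label{e_eigen}
\end{equation}
where $F_U$ is the derivative of $F$. The square bracket is the physical perturbation. Applying $\ell$ to it gives $\Phi(1+O(\delta))$, so it vanishes only if ${\bf Z}$ does. At $U=0$ and $\mu=\mu_*$ we have ${\cal A}_\lambda={\cal L}-\lambda{\cal C}$.

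\subsection{The undulation threshold}
\label{sec:threshold}

Let ${\cal L}(\nu)$ be the operator on the cross-section obtained by replacing $\partial_y$ with $\nu$. It is polynomial in $\nu$ and differs from its Stokes and Laplace part by lower-order terms. Hence it is Fredholm of index zero, and it is invertible for $|\Re\nu|\le1$ and large $|\Im\nu|$. The inverse is uniformly bounded there in the Fourier-transformed norms of $X$ and $Y$. Analytic perturbation theory applies to the growth rates through the compact operator $({\cal L}(\nu)-\Lambda{\cal C})^{-1}{\cal C}$ with large $\Lambda$.

We call $\mu_*$ a non-degenerate threshold if the following two conditions hold.

\smallskip
\noindent(H1) The problem ${\cal L}(ip){\bf Z}=\lambda{\cal C}{\bf Z}$ has $\lambda=0$ as an algebraically simple eigenvalue at $p=0$, and does not have this eigenvalue for real $p\ne0$.

\smallskip
\noindent(H2) The continuation of this eigenvalue is $\sigma(p)=-Kp^4+O(p^6)$ with $K>0$.

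\smallskip
\noindent Inversion and complex conjugation make $\sigma$ even and real. If the LR are otherwise stable and first destabilize at long wavelength, then (H1) and $K\ge0$ hold. Only the exceptional case $K=0$ is then excluded.

By (H1), the kernel of ${\cal L}(0)$ is spanned by ${\bf e}$, and ${\cal C}{\bf e}$ spans a complement of its range. Both are odd under ${\cal I}$, so ${\cal L}(0)$ is invertible on ${\cal I}$-invariant fields. The implicit function theorem thus provides steady, ${\cal I}$-invariant straight rolls $U_a=(a,{\bf W}_a)$ of small constant tilt $a$. They are analytic in $(a,\mu)$ and satisfy ${\bf W}_{-a}={\cal M}{\bf W}_a$.

The critical growth rate of these rolls, $\sigma(p;a,\mu)=-D(a,\mu)p^2+O(p^4)$, is even in both $p$ and $a$. By (H2) it has four small zeros in $\nu=ip$. Two lie at $\nu=0$ and two at $\nu^2=h(a,\mu)$, where $h=(D/K)(1+o(1))$ is analytic and even in $a$:
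\begin{equation}
h(a,\mu)=h_0(\mu)+ba^2+O\left(a^4+a^2|\mu-\mu_*|\right),\qquad h_0(\mu_*)=0 .
\label{e_h}
\end{equation}
The four corresponding steady perturbations of $U_a$ satisfy
\begin{equation}
\Phi''''=h(a,\mu)\,\Phi'' .
\label{e_oblique}
\end{equation}
Above threshold $h_0=-p_n^2<0$, and the LR are unstable in the band $0<|p|<p_n$. One of our results needs a third condition.

\smallskip
\noindent(H3) The coefficient $b$ in Eq.~\ref{e_h} is positive.

\smallskip
\noindent This says that a slight tilt restores a positive phase diffusivity. It is the sign for which the bifurcation in Eq.~\ref{e_phase} is forward.

\subsection{Small inclinations}
\label{sec:small}

We use two classical facts about the horizontal layer with rigid plates \citep{Chandrasekhar-1961,Schlueter-1965}. First, the leading growth rate $\sigma_0(|{\bf q}|,R)$ of the conducting state is simple and increases through zero at $(q_c,R_c)$. At $R_c$ it is negative for $|{\bf q}|\ne q_c$ and behaves like $-\beta(|{\bf q}|-q_c)^2$ with $\beta>0$. Second, for every $P$ the cubic self-coupling $g$ of rolls and the coupling $g_\perp$ between perpendicular rolls satisfy $g_\perp>g>0$.

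Take $\gamma=0$ and parametrize the rolls by $q$ and their small amplitude $A$, so that $\sigma_0(q,R)=gA^2(1+o(1))$. At $A=0$ and $q=q_c$, the only neutral wavevectors compatible with the period in $x$ are $(\pm q_c,0)$ and $(0,\pm q_c)$. All modes away from these remain damped for small $A$.

The first pair yields a phase mode, odd under ${\cal M}$, and an amplitude mode, even under ${\cal M}$. Each is simple in its symmetry class and analytic in $(p^2,A^2,q)$. At $A=0$ both growth rates equal $\sigma_0(\sqrt{q^2+p^2},R)$. At $A=0$ and $q=q_c$ this gives
\begin{equation}
D=0,\qquad \partial_qD=\beta/q_c,\qquad K=\beta/(4q_c^2).
\end{equation}
Hence $D$ vanishes on a curve $q=q_c+O(A^2)$, on which $K>0$. The growth rate of the amplitude mode lies below that of the phase mode by $2gA^2(1+o(1))$. The second pair has growth rate at most $(g-g_\perp+o(1))A^2<0$. Thus (H1) and (H2) hold on this curve for small $A\ne0$.

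For (H3), note that $U_a$ is a rotated roll of wavenumber $\sqrt{q^2+a^2}$. At fixed $R$ its squared amplitude is $A^2+O(a^2A^2+a^4)$. Its phase and amplitude modes are coupled by an analytic $2\times2$ matrix, whose eigenvalues at zero amplitude are $\sigma_0$ at the wavevectors $(q,a\pm p)$. By ${\cal I}$ and ${\cal M}$, the diagonal entries are even in $p$ and in $a$, and the off-diagonal entries are odd in each. Eliminating the amplitude mode gives
\begin{equation}
D(a)=-\tfrac12\partial_a^2\sigma_0+O(A^2)-\frac{[\partial_a\sigma_0+O(aA^2)]^2}{2gA^2(1+o(1))},
\end{equation}
with analytic remainders. On the curve $D(0)=0$ we have $\partial_a\sigma_0=-4Ka^3+O(aA^2+a^5)$. The coefficient of $a^2$ in $D(a)$ is therefore $6K+O(A^2)$, so $b=6+O(A^2)>0$.

Since $\partial_qD\ne0$, the threshold continues to $\gamma\ne0$, and the three conditions persist along it. {\em For every $P$ and every sufficiently small $\epsilon>0$, there is thus a range $0\le\gamma<\gamma_0(P,\epsilon)$ in which (H1)--(H3) hold at a threshold wavenumber near $q_c$.}

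\section{Analysis of undulation patterns}

This section establishes the following statements. Under (H1) and (H2) there is a $\delta>0$ for which (I) and (II) hold.

\smallskip
\noindent(I) {\em For every $\delta$-close steady solution, either the rolls are straight, or $k'$ has at most one zero, or $U$ is periodic in $y$. In the last case we speak of an undulation. Every undulation has two independent modes with real $\lambda>0$ that change sign over one period.}

\smallskip
\noindent(II) {\em Let the undulation be an OU, that is, glide symmetric, with least period $2\pi/p$. For every Floquet vector $(0,s)$ with $0<s<p$ it has two independent modes with real $\lambda>0$. In a periodic domain of $N$ wavelengths it has at least $2N-2$.}

\smallskip
\noindent(III) {\em Suppose that (H3) also holds. Then there is a $\delta'>0$ such that every continuous family of OU that starts from the LR and stays within $|\mu-\mu_*|<\delta'$ is $\delta$-close throughout. None of its members is stable, whatever the value of $p$.}

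\smallskip
Section~\ref{sec:reduce} supplies the linear estimate on which the proofs rest. Sections~\ref{sec:steady} and \ref{sec:growing} prove (I) and (II), and Section~\ref{sec:size} proves (III). Section~\ref{sec:edges} turns to finite amplitudes. Constants denoted by $c$, and those implied by $O(\cdot)$, are independent of $\delta$ and of the solution considered.

\subsection{Reduction to the local phase}
\label{sec:reduce}

We treat $y$ as an evolution variable, an idea due to \citet{Kirchgassner-1982}. It has been applied to zigzag interfaces in the Swift-Hohenberg equation by \citet{Haragus-2007} and to domain walls in convection by \citet{Haragus-2021}. Only its linear part is needed here, which we obtain by the usual contour argument \citep{Kozlov-1999}.

Let $X_\eta$ be the space with norm
\begin{equation}
\|{\bf Z}\|_\eta^2=\sum_{n\in\mathbb Z}e^{-2\eta|n|}\,\|{\bf Z}\|^2_{X(n-1,n+1)},
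\end{equation}
and define $Y_\eta$ in the same way. For $\eta>0$ these spaces contain all fields of polynomial growth. We call $j_y{\bf Z}=(\Phi,\Phi',\Phi'',\Phi''')(y)$ the phase data of ${\bf Z}$ at $y$. We claim that, for every sufficiently small $\eta>0$, the map ${\bf Z}\mapsto({\cal L}{\bf Z},j_0{\bf Z})$ is an isomorphism from $X_\eta$ to $Y_\eta\times\mathbb R^4$.

By (H1) and the bound at large $|\Im\nu|$, the only pole of ${\cal L}(\nu)^{-1}$ in a narrow strip $|\Re\nu|\le\eta$ is $\nu=0$. Let $\chi(y)$ be a smooth step, equal to 0 for $y<-1$ and to 1 for $y>1$. Given ${\bf f}\in Y_\eta$, invert ${\cal L}$ on $\chi{\bf f}$ by a Fourier transform along $\Re\nu=\eta$, and on $(1-\chi){\bf f}$ along $\Re\nu=-\eta$. Both results lie in $X_\eta$, so ${\cal L}$ is onto.

If ${\cal L}{\bf Z}=0$, then ${\bf f}={\cal L}(\chi{\bf Z})=-{\cal L}((1-\chi){\bf Z})$ has compact support. Hence ${\bf Z}$ is the difference of the two contour integrals, which is the residue of $e^{\nu y}{\cal L}(\nu)^{-1}\hat{\bf f}(\nu)$ at $\nu=0$.

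To find this residue, let ${\bf e}(\nu)$ be the critical eigenvector, normalized by $\ell({\bf e}(\nu))=1$. By (H1) we can write $\hat{\bf f}={\cal L}(\nu){\bf w}+m\,{\cal C}{\bf e}(\nu)$ near $\nu=0$, with $\ell({\bf w})=0$ and with ${\bf w}$ and the scalar $m$ analytic. Then
\begin{equation}
{\cal L}(\nu)^{-1}\hat{\bf f}={\bf w}+m\,{\bf e}(\nu)/\sigma(-i\nu).
\end{equation}
By (H2) the denominator has a zero of order four. The residue is thus a combination of the fields $\partial_\nu^n[e^{\nu y}{\bf e}(\nu)]_{\nu=0}$ with $n=0,\dots,3$. These are null vectors of ${\cal L}$ with $\Phi=y^n$, which proves the claim.

Fix $\eta$ so that the claim holds for both $\eta$ and $2\eta$. We call an operator ${\cal A}$ {\em admissible} if it is local in $y$ and if ${\cal A}-{\cal L}$ has norm at most $\rho$ from $X(J)$ to $Y(J)$ for every $J$ of length 2. For a small fixed $\rho$, a Neumann series extends the claim to all admissible operators. In particular,
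\begin{equation}
\|{\bf Z}\|_\eta\le c\left(\|{\cal A}{\bf Z}\|_\eta+|j_0{\bf Z}|\right),
\label{e_estimate}
\end{equation}
and the same holds with $2\eta$. The origin of $y$ is arbitrary. The null space of an admissible operator is therefore four-dimensional, and $j_y$ maps it isomorphically onto $\mathbb R^4$ for every $y$. The null vector with given phase data depends continuously on the operator.

From now on $\delta$ is so small that the operators below which differ from ${\cal L}$ by $O(\delta)$ are admissible.

\subsection{Identification of steady patterns}
\label{sec:steady}

Consider two $O(\delta)$-close solutions $U_1$ and $U_2$ at the same $\mu$. Their difference field
\begin{equation}
{\bf Z}={\bf e}\int_0^y(k_1-k_2)\,dy+{\bf W}_1-{\bf W}_2
\label{e_diff}
\end{equation}
grows at most linearly. It is a null vector of the secant operator $\int_0^1F_U(U_2+t(U_1-U_2))\,dt$, which is admissible. Equation~\ref{e_estimate} gives
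\begin{equation}
\|{\bf Z}\|_\eta\le c\sum_{n=0}^2\left|k_1^{(n)}(0)-k_2^{(n)}(0)\right| .
\label{e_unique}
\end{equation}
The values of $k$, $k'$ and $k''$ at one point thus determine the whole flow, up to a sideways shift.

Suppose that $k'(0)=0$. The inverted solution ${\cal I}U=(k(-y),{\cal I}{\bf W})$ has the same three values, so ${\cal I}U=U$. If also $k''(0)=0$, comparison with $U_a$ for $a=k(0)$ shows that the rolls are straight. In every other solution the zeros of $k'$ are therefore simple, and each is a centre of inversion.

If there are at least two zeros, let $y=0$ and $y=l$ be consecutive ones. The product ${\cal I}_l{\cal I}$ is a translation by $2l$, so $U$ has least period $2l$. Since one of the two extrema of $k$ is a maximum and the other a minimum,
\begin{equation}
k''(0)\,k''(l)<0,\qquad k'''(0)=0 .
\label{e_extrema}
\end{equation}
This proves the classification in (I). For an OU we have $l=\pi/p$, and the glide symmetry reads $k(y+l)=-k(y)$ and ${\bf W}(y+l)={\cal M}{\bf W}(y)$.

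\subsection{Growing modes}
\label{sec:growing}

We compare the signs of a determinant at $\lambda=0$ and at a positive value $\lambda_0$. This is the parity method for periodic Evans functions \citep{Gardner-1993,Oh-2003}. In the present problem both signs can be found without knowing the undulation.

Choose $\lambda_0>0$ so small that $\lambda_0\|{\cal C}\|<\rho/2$ and that ${\cal L}(ip)-\lambda_0{\cal C}$ has a uniformly bounded inverse for real $p$. This is possible because near $p=0$ the only small eigenvalue is $\sigma(p)\le0$, while elsewhere ${\cal L}(ip)^{-1}$ is uniformly bounded. By Plancherel's theorem, ${\cal L}-\lambda_0{\cal C}$ is an isomorphism from $X(\mathbb R)$ to $Y(\mathbb R)$. Conjugation with $\cosh\eta'y$ changes it by $O(\eta')$, so it is also an isomorphism from $X_{\eta'}$ to $Y_{\eta'}$ for a small $\eta'>0$.

After reducing $\delta$, the same is true of every operator
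\begin{equation}
{\cal A}^t=(1-t)({\cal L}-\lambda_0{\cal C})+t{\cal A}_{\lambda_0},\qquad 0\le t\le1 .
\label{e_homotopy}
\end{equation}
Hence {\em no ${\cal A}^t$ has a nonzero bounded null vector}. We also arrange that the ${\cal A}^t$, and the ${\cal A}_\lambda$ with $0\le\lambda\le\lambda_0$, are admissible. All of them commute with the symmetries of $U$, and none of these choices depends on $l$.

For any of these operators, let ${\bf Z}_1$ and ${\bf Z}_2$ be the null vectors with phase data $(1,0,0,0)$ and $(0,0,1,0)$ at $y=0$. An inversion multiplies the phase data at its centre by ${\rm diag}(-1,1,-1,1)$. Both vectors are therefore odd under ${\cal I}$. Define
\begin{equation}
d=\Phi_1(l)\,\Phi_2''(l)-\Phi_2(l)\,\Phi_1''(l).
\end{equation}
If $d=0$, a nonzero combination ${\bf Z}$ has $\Phi(l)=\Phi''(l)=0$, and so is even under ${\cal I}_l$. It follows that ${\bf Z}(y+2l)=-{\bf Z}(y)$, and in particular ${\bf Z}$ is bounded.

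Consequently $d$ cannot vanish along Eq.~\ref{e_homotopy}. At $t=0$ the operator commutes with ${\cal I}_l$ for every $l$, so $d$ also cannot vanish as $l$ is decreased to zero. At $l=0$ we have $d=1$. Thus $d(\lambda_0)>0$ for the actual undulation.

At $\lambda=0$ the translations in $x$ and $y$ provide the null vectors ${\bf e}$ and $k{\bf e}+\partial_y{\bf W}$, with $\Phi=1$ and $\Phi=k$. By Eq.~\ref{e_extrema}, $\Phi_1=1$ and $\Phi_2=(k-k(0))/k''(0)$. Therefore
\begin{equation}
d(0)=k''(l)/k''(0)<0 .
\label{e_dzero}
\end{equation}
The continuous function $d(\lambda)$ must vanish in $(0,\lambda_0)$, which gives a growing subharmonic mode. Exchanging the two centres gives a second one of the opposite parity. This completes the proof of (I).

For an OU the operators also commute with the map ${\cal G}{\bf Z}=-{\cal M}{\bf Z}(\cdot+l)$, which turns $\Phi(y)$ into $\Phi(y+l)$. On the null space, ${\cal G}$ is represented by the real $4\times4$ matrix $T=j_lj_0^{-1}$. Its determinant is positive, because $j_yj_0^{-1}$ is invertible for every $y$ and is the identity at $y=0$. Since ${\cal I}{\cal G}{\cal I}={\cal G}^{-1}$, the matrix $T$ is similar to its inverse. Hence $\det T=1$ and the characteristic polynomial is palindromic, so that
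\begin{equation}
E(\alpha)\equiv e^{-2i\alpha}\det\left(T-e^{i\alpha}\right)=2\cos2\alpha+2c_1\cos\alpha+c_2
\end{equation}
with real $c_1$ and $c_2$. A real zero $\alpha$ yields a bounded null vector with ${\cal G}{\bf Z}=e^{i\alpha}{\bf Z}$.

Fix $0<|\alpha|<\pi$. As before, $E$ cannot vanish along Eq.~\ref{e_homotopy}, nor as $l$ is then decreased to zero. There $T$ is the identity and $E=(2-2\cos\alpha)^2$. Thus $E>0$ at $\lambda=\lambda_0$.

At $\lambda=0$ the two translation modes are eigenvectors of ${\cal G}$ with eigenvalues $1$ and $-1$. The conditions $E(0)=E(\pi)=0$ force $c_1=0$ and $c_2=-2$. For every $\delta$-close OU we therefore have exactly
\begin{equation}
E(\alpha)\big|_{\lambda=0}=-4\sin^2\alpha<0 .
\label{e_exact}
\end{equation}
Each such $\alpha$ thus has a mode with $0<\lambda<\lambda_0$. Its Floquet number is $s=\alpha p/\pi$ modulo $p$, which is the same for $\alpha$ and $\alpha-\pi$. Modes with different $\alpha$ are independent. A domain of $N$ wavelengths admits $\alpha=\pi n/N$ with $0<|n|<N$, which gives $2N-2$ modes. This proves (II).

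\subsection{Local tilt analysis}
\label{sec:size}

For (III) we must show that the bifurcating OU do not leave the neighbourhood defined by Eq.~\ref{e_close} as $p$ decreases. We first prove that every $\delta$-close solution satisfies, at every point,
\begin{equation}
k'''=Hk',\qquad |H-h(k,\mu)|\le c\left(|k''|+\delta|k'|\right).
\label{e_tilt}
\end{equation}

Take the point to be $y=0$, evaluate $k'$ and $k''$ there, and put $a=k(0)$. Let ${\bf Z}$ be the difference field, Eq.~\ref{e_diff}, of $U$ and $U_a$. Its phase data are $(0,0,k',k'')$, so $\|{\bf Z}\|_\eta\le c(|k'|+|k''|)$. Its secant operator is ${\cal L}+O(\delta)$, so $\|{\cal L}{\bf Z}\|_\eta\le c\delta\|{\bf Z}\|_\eta$. The field ${\bf Z}+{\cal I}{\bf Z}$ has phase data $(0,0,0,2k'')$. Equation~\ref{e_estimate}, applied with ${\cal A}={\cal L}$, gives
\begin{equation}
\|{\bf Z}+{\cal I}{\bf Z}\|_\eta\le c\left(|k''|+\delta|k'|\right).
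\label{e_even}
\end{equation}

Let ${\cal B}$ be the secant operator between $U$ and ${\cal I}U$. Let ${\bf N}$ be its null vector with phase data $(0,0,1,0)$, and define $H$ as the value $\Phi''''(0)$ of ${\bf N}$. The null vector ${\bf Z}-{\cal I}{\bf Z}$ of ${\cal B}$ has phase data $(0,0,2k',0)$ and $\Phi''''(0)=2k'''$. Hence $k'''=Hk'$. By Eq.~\ref{e_oblique}, the corresponding null vector ${\bf N}_a$ of $F_U(U_a)$ has $\Phi''''(0)=h(a,\mu)$.

Now expand ${\cal B}$ about $U_a$. The linear term depends only on $\frac12(U+{\cal I}U)-U_a$, and the remainder is quadratic in differences of size $O(\delta)$. On each interval $J$ of length 2, the norm of ${\cal B}-F_U(U_a)$ is therefore at most
\begin{equation}
c\left(\|{\bf Z}+{\cal I}{\bf Z}\|_{X(J)}+\delta\|{\bf Z}\|_{X(J)}+\delta\|{\cal I}{\bf Z}\|_{X(J)}\right).
\end{equation}
Since $\|{\bf N}_a\|_\eta\le c$, Eq.~\ref{e_even} yields $\|{\cal B}{\bf N}_a\|_{2\eta}\le c(|k''|+\delta|k'|)$. The difference ${\bf N}-{\bf N}_a$ has zero phase data, so Eq.~\ref{e_estimate} with weight $2\eta$ bounds it by the same quantity. The $H^5$ norm controls $\Phi''''(0)$, and Eq.~\ref{e_tilt} follows.

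For an OU, $k$ is odd about the midpoint between its extrema, so $k=k''=0$ there. Consider the quarter period on which $k$ rises from 0 to its maximum $k_m$, and use $k$ as the independent variable:
\begin{equation}
dk''/dk=H,\qquad d(k'^2)/dk=2k'' .
\end{equation}
Let $\bar H$ be the supremum of $|H|$ on this quarter period. Since $k'=0$ at $k_m$, we obtain $|k''|\le\bar Hk$ and $k'^2\le\bar Hk_m^2$. With $k_m\le c\delta$, Eqs.~\ref{e_tilt} and \ref{e_h} give
\begin{equation}
|H-h_0-bk^2|\le c\delta\,(\bar H+k_m^2).
\end{equation}
For small $\delta$ this implies $\bar H\le c(|h_0|+k_m^2)$. At the maximum $k''$ is negative, so
\begin{equation}
0>\frac1{k_m}\int_0^{k_m}H\,dk=h_0+\frac b3k_m^2+O(\delta)\left(|h_0|+k_m^2\right).
\end{equation}
If $b>0$ and $\delta$ is small, this requires $h_0=-p_n^2<0$ and
\begin{equation}
k_m^2\le(3+O(\delta))\,p_n^2/b .
\label{e_bound}
\end{equation}

Finally we apply Eq.~\ref{e_unique} at every point, comparing the OU with the LR at the same $\mu$. Because $p_n^2\le c|\mu-\mu_*|$, the left-hand side of Eq.~\ref{e_close} is at most $c|\mu-\mu_*|^{1/2}$. For small $\delta'$, every $\delta$-close OU with $|\mu-\mu_*|<\delta'$ is thus $\delta/2$-close. Along a continuous family that starts from the LR, this distance varies continuously and can never reach $\delta$. This proves (III).

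\subsection{Edges of the stability islands}
\label{sec:edges}

The remaining arguments require neither (H1)--(H3) nor a small amplitude. They concern OU that are invariant under ${\cal I}$ and the glide, as is the pattern in Eq.~\ref{e_tetrad} for a suitable origin. Perturbations are now written in the original coordinates.

We begin on the high-$p$ side. Consider LR whose only non-decaying modes with streamwise wavenumber $p\ne0$ are simple, ${\cal M}$-odd modes, growing for $|p|<p_n$ and neutral at $|p|=p_n$. Suppose that a continuous family of OU starts from these LR at $p=p_n$. Suppose also that it ends at an OU for which all modes with $0<s<p$ decay.

\smallskip
\noindent(IV) {\em For every value of $s/p$ in $(0,1)$, some member of the family has a mode with $\lambda=0$.}

\smallskip
To see this, fix $\alpha=\pi s/p$ and consider the class ${\cal G}{\bf Z}=e^{i\alpha}{\bf Z}$. The map ${\bf Z}\mapsto{\cal I}\overline{\bf Z}$ preserves this class, so its non-real eigenvalues occur in conjugate pairs. Only finitely many eigenvalues have $\Re\lambda\ge0$, and they are uniformly bounded and vary continuously. The number with $\Re\lambda>0$ can therefore change its parity only where $\lambda=0$ is an eigenvalue.

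At the LR, the ${\cal M}$-odd modes of the class have wavenumbers $p_n(\alpha/\pi+2n)$ with integer $n$. Exactly one of them grows, and all other modes of the class decay. At the other end none grows. The parity has changed, which proves (IV).

We next consider the low-$p$ side. The glide exchanges $B$ and $C$, so the amplitude mode $B-C$ is odd under it, as is the sideways translation. Both lie in the class $\alpha=0$. Let $r$ be the growth rate of the amplitude mode along a continuous family of OU. We assume that at $r=0$ these two modes account for the whole multiplicity of the zero eigenvalue in that class.

For small $s=\alpha/l$, their growth rates are the roots of a quadratic whose coefficients are analytic in $s$. The coefficients are even by inversion, and real by complex conjugation. At $s=0$ the roots are $0$ and $r$. Hence
\begin{equation}
\lambda^2-\left[r+O(s^2)\right]\lambda+\left[\kappa+o(1)\right]s^2=0
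\label{e_edge}
\end{equation}
as $r,s\to0$, with a real constant $\kappa$. If $\kappa<0$, one root is positive for all small $r$ and $s\ne0$, so the OU are unstable on both sides of $r=0$. If $\kappa>0$, the discriminant is negative for $|r|/\sqrt\kappa<|s|\ll1$. We have thus shown the following.

\smallskip
\noindent(V) {\em The amplitude instability can bound an island only if $\kappa\ge0$. If $\kappa>0$, the OU on this boundary carry waves with $\lambda=\pm i\sqrt\kappa\,s+O(s^2)$. Just outside it, oscillatory modes grow throughout a band $r/\sqrt\kappa<|s|<c\sqrt r$, with $c>0$.}

\section{Discussion}

Statements (I)--(III) change the shape of the stability region described by \citet{Daniels-2008}. At a non-degenerate threshold, no sequence of stable undulations converges to the LR. For a forward bifurcation, the OU that grow out of the LR have no stable member until the parameters are a finite distance from threshold. This confirms for the hydrodynamic equations what \citet{Raitt-1994} anticipated from a variational model.

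The instability is easily missed. For weakly modulated OU near the neutral curve, the growth rates are close to those of the LR, $\lambda\approx Ks^2(p_n^2-s^2)$. They are thus quadratic in the distance from threshold. The modes also do not fit into a domain of one wavelength, so there is no conflict with the stable states of \citet{Reetz-2020a}. Nor do we contradict the stable OU simulated by \citet{Daniels-2008} at $\epsilon=0.025$, where $B/A=0.59$ is already a strong modulation. What fails is the extrapolation of such states to the threshold rolls. A computation in a domain of two wavelengths would suffice to locate the subharmonic modes.

At finite amplitude, (IV) shows that OU connected to the neutral curve reach an island only after stationary crossings at all streamwise Floquet numbers. This agrees with the modulational character of the computed high-$p$ boundary. Since the computed low-$p$ boundary is an amplitude instability, (V) implies $\kappa\ge0$ there. Unless $\kappa$ vanishes, most of the unstable streamwise Floquet numbers just beyond this boundary belong to oscillatory modes, although the instability is stationary at $s=0$.

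The limits of the analysis are as follows. The hypotheses have been verified only in the regime of Section~\ref{sec:small}. At $P\approx1.1$ and $\gamma=30^\circ$, (H1) and $K\ge0$ rest on the published Galerkin calculations. The conditions $K\ne0$ and (H3) are consistent with the continuous, long-wavelength onset reported there, but we have not checked them independently. The constants $\delta$ and $\delta'$ are not evaluated, so we do not identify the end of the empty interval with the experimental appearance of order near $\epsilon=0.1$. Disconnected branches of finite amplitude are not excluded. Non-Boussinesq effects, which break the inversion symmetry, are not covered. We also leave open whether UC is an attractor.

\section{Conclusion}

We have shown from the full Oberbeck-Boussinesq equations that ordered undulations are born unstable at a non-degenerate threshold, for all wavelengths at once. The proof needs no truncation and no variational structure. In the unbounded layer, stable order requires a finite departure from the threshold rolls. Any bistability between ordered undulations and undulation chaos must therefore involve undulations of finite amplitude.

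\end{document}
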